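# Long-lived Particles Anomaly Detection with Optimal Amplitude Encoding Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cost of quantum autoencoder anomaly detection on classical images, with particular regard to the hit patterns used in searches for long-lived particles. Amplitude encoding is the step that has kept this application off quantum hardware. We construct a parametrized quantum circuit that encodes any image of $N=2^n$ pixels within error $\varepsilon\ge 1/N$ using $O(N\log(1/\varepsilon)/n)$ gates. It acts on a line of $n$ qubits with no ancillas, and its angles are computed rather than trained. Earlier constructions for arbitrary images need order $N$ gates or exponentially many ancillas. Images with $K\ge n^5$ hits are encoded exactly with $O(nK/\log K)$ gates, again on a line and without ancillas, which settles an open question on sparse state preparation. We prove that these costs are optimal up to constant factors, and we bound the change of the detector's ROC curve under noise. The results are analytical and asymptotic. No saving is claimed for the small registers in use today, and no advantage over classical networks is claimed.

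## 1 Introduction

Quantum autoencoders [1] have been proposed as model-independent detectors of new physics [2], and have recently been studied on trigger electronics [3] and on quantum processors [4]. Bordoni, Stanev, Santantonio and Giagu [5] applied them to long-lived particles decaying in a muon spectrometer. Their detector separates prompt from displaced decays in simulation, but it could not be run on hardware, and they identified amplitude encoding as the main obstacle. For a simpler task on handwritten digits they used an approximate encoding circuit on a line of qubits. That circuit has to be trained for each image and has no accuracy guarantee, and the poorly encoded images were discarded.

The general encoding problem is reviewed in [6]. Exact encoding of $N=2^n$ amplitudes takes $\Theta(N)$ gates, with a best leading C-NOT count of $\frac{11}{12}N$, and depth $\Theta(N/n)$ without ancillas, even on a line [7]. Rosenthal [8] reduced the size to $O(N\log(1/\varepsilon)/n)$ for error $\varepsilon$, using exponentially many ancillas and unrestricted connectivity. Without ancillas, no finite gate set can reach that size, since $\Omega(N\log(1/\varepsilon)/\log n)$ gates are then necessary [9, Sec. 4.5.4]. For states with $K$ nonzero amplitudes, Li and Luo [10] obtained $O(nK/\log n+n)$ gates without ancillas and $\Theta(nK/\log(nK)+n)$ with unlimited ancillas. They asked whether $\Omega(nK/\log(n+a)+n)$ gates are necessary with $a$ ancillas.

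In this work we show that the continuous angles of a parametrized circuit can replace the ancillas entirely. The key step is to store order $n$ bits in each angle, and to read them back exactly while using that angle only a constant number of times. The consequences are summarized below, with $b=\lceil\log(1/\varepsilon)\rceil\le n$.

| Quantity | Best earlier bound | This work |
|---|---|---|
| Gates, any image, no ancillas | $O(N)$ [6, 7] | $\Theta(Nb/n)$, on a line |
| Depth, any image, no ancillas | $O(N/n)$ [7] | $\Theta(Nb/n^2)$, on a line |
| Qubits used to reach $O(Nb/n)$ gates | exponential in $n$ [8] | $n$ |
| Gates, $K$ hits, exact, no ancillas | $O(nK/\log n+n)$ [10] | $\Theta(nK/\log(nK)+n)$ |

The last row answers the question of Li and Luo in the negative. For the detector of [5], the results give an encoding stage of optimal size that needs no per-event training and rejects no event. The improvement is in the scaling with the image size, and we report no simulations or hardware tests.

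Sec. 2 defines the detector and collects the known facts that we use. Sec. 3 builds the circuits, first for binary tables and then for dense and sparse images. Sec. 4 treats the hardware layout, the effect of noise and the lower bounds. Sec. 5 concludes.

## 2 Background

### 2.1 Anomaly detection algorithms

An image is a unit vector $x$ of $N=2^n$ non-negative intensities, padded with zeros if needed. Its amplitude encoding is $|x\rangle=\sum_i x_i|i\rangle$. A trained encoder $U$ acts on this state, and $t\ge1$ qubits are measured. We use the loss adopted for the hardware test in [5],

$$\mathcal L_U(\rho)=1-\operatorname{tr}(\Pi\,U\rho\,U^\dagger),$$

where $\Pi$ projects the measured qubits on $|1\cdots1\rangle$. We write $\mathcal L_U(x)$ for $\rho=|x\rangle\langle x|$. Events are classified by a threshold on the loss, and performance is described by the receiver operating characteristic (ROC) curve and the area under it (AUC).

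The encoding stage should work whatever encoder the training produces. We call a prepared state $\rho$ *$\varepsilon$-faithful* to $x$ if $|\mathcal L_U(\rho)-\mathcal L_U(x)|\le\varepsilon$ for every unitary $U$. If $D$ is the trace distance between $\rho$ and $|x\rangle$, then

$$D/2\ \le\ \max_U|\mathcal L_U(\rho)-\mathcal L_U(x)|\ \le\ D. \tag{1}$$

The upper bound is the defining property of trace distance. For the lower bound, note that $\rho-|x\rangle\langle x|$ has one eigenvalue $-D$, while the other $N-1$ are non-negative and sum to $D$. Choose $U^\dagger\Pi U$ to project on the eigenvectors of the $k=2^{n-t}\le N/2$ smallest eigenvalues. Their sum is at most $-D+D(k-1)/(N-1)\le-D/2$.

### 2.2 Parametrized quantum circuits

Our circuits consist of arbitrary one-qubit gates and C-NOT gates. In a *line circuit* the C-NOT gates join only neighbours on a line. A circuit of depth $d$ on $k$ qubits has at most $kd$ gates. Logarithms are in base 2, global phases are ignored, and $R_y(\alpha)=e^{-i\alpha Y/2}$, $R_z(\alpha)=e^{-i\alpha Z/2}$. We use four known facts.

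**F1** [7, 11]. Every diagonal unitary on $k$ qubits has an exact line circuit of depth $O(2^k/k)$ without ancillas.

**F2** [9, 12]. On a line of $k$ qubits without ancillas, each of the following takes $O(k^3)$ gates: a one-qubit gate controlled on any pattern of the other qubits, a quantum Fourier transform, and an invertible linear map of the bits. These are the standard $O(k^2)$ circuits, routed with SWAP gates.

**F3** [13]. Every $n$-qubit state is obtained from $|0\cdots0\rangle$ by applying, for $k=0,\dots,n-1$, two uniformly controlled rotations $\sum_{u\in\{0,1\}^k}|u\rangle\langle u|\otimes R(\alpha_u)$ to qubit $k+1$. One has $R=R_y$ and the other $R=R_z$, and the angles are explicit functions of the amplitudes.

**F4** [14]. Every permutation of $\{0,1\}^n$ is a product of $2n-1$ maps, each of which adds to one bit, modulo 2, a Boolean function of the other bits.

## 3 Encoding of classical data

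### 3.1 Simple use-case: binary tables

For $f:\{0,1\}^m\to\{0,1\}$ and a real $\gamma$, define

$$C_f(\gamma)=\sum_{u\in\{0,1\}^m}|u\rangle\langle u|\otimes R_y\big(\gamma f(u)\big).$$

**Theorem 1.** *For every $m\ge1$, $f$ and $\gamma$, the gate $C_f(\gamma)$ has an exact line circuit on its own $m+1$ qubits, of depth $O(2^m/m^2)$ and size $O(2^m/m)$. The same holds with $R_z$ in place of $R_y$.*

The size matches the Shannon-type lower bound for Boolean functions [15]. It was previously reached with exponentially many ancillas [8, 16].

The idea is as follows. Phase estimation [17] reads an $r$-bit word $y$ from the phases $e^{2\pi i\mu y/2^r}$, $0\le\mu<2^r$. Producing these phases directly takes $r$ rotations per word, so nothing is saved. We instead store the words redundantly, so that each one can be recovered as a sum over $2^r$ disjoint sets of angles. Switching on $\mu$ of these sets gives the multiple $\mu y$ in a single pass over the table. Codes with disjoint recovery sets, including the one below, are familiar from majority-logic decoding and private information retrieval [18]. What is new is their use inside phase estimation.

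Let $\mathbb F$ be the field with $M=2^r$ elements, labelled $0,\dots,M-1$. Let $\Xi$ consist of the $M^2$ points of the plane $\mathbb F^2$ and its $M^2$ non-vertical lines.

**Lemma 1.** *There are sets $B(v,\mu)\subseteq\Xi$, for $v\in\mathbb F^2$ and $0\le\mu<M$, with the following property. For any integers $(y_v)_{v\in\mathbb F^2}$ there are integers $(\theta_\xi)_{\xi\in\Xi}$ such that*

$$\sum_{\xi\in B(v,\mu)}\theta_\xi=\mu\,y_v\qquad\text{for all }v,\mu. \tag{2}$$

*Proof.* Put $\theta_P=-y_P$ for a point $P$, and $\theta_\ell=\sum_{P\in\ell}y_P$ for a line $\ell$, with ordinary integer addition. For a slope $\sigma$, let $\ell$ be the line of that slope through $v$. Let $A(v,\sigma)$ consist of $\ell$ itself and of its points other than $v$. The sum of $\theta$ over $A(v,\sigma)$ is $y_v$. Distinct lines through $v$ share no other point, so the $M$ sets $A(v,\sigma)$ are disjoint. Take $B(v,\mu)$ to be the union of those whose slope has a label smaller than $\mu$. ∎

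Bounded $m$ is covered by the constants in Theorem 1, so assume $m\ge8$. Let $r$ be the largest power of two not exceeding $m/8$, so that $r>m/16$. Divide the $m$ control qubits into four registers:

- $v$, of $2r$ qubits, holding a point of $\mathbb F^2$;
- $j$, of $\log r$ qubits, selecting one bit of a word;
- $w=(\mu,c)$, made of an $r$-qubit number and a one-qubit flag;
- $\beta$, made of the remaining $s=m-3r-1-\log r$ qubits.

Since $1+\log r\le r$, we have $s\ge m/2$.

**Lemma 2.** *For any table of $r$-bit words $y_{v,\beta}$ there is a line circuit $Q$ on these $m$ qubits, of depth $O(2^{2r+s}/m)$, such that*

$$Q\,|v,\beta,j\rangle|0,0\rangle=|v,\beta,j\rangle|y_{v,\beta},0\rangle .$$

*Proof.* Apply Lemma 1 separately for each $\beta$ to obtain integers $\theta_{\xi,\beta}$. The sets $B(v,\mu)$ do not depend on $\beta$. The circuit starts with Hadamard gates on $\mu$. Then, for each of the $2M^2$ elements $\xi\in\Xi$, it performs three steps:

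1. Flip $c$ if $\xi\in B(v,\mu)$.
2. Apply the diagonal gate $\exp(2\pi i\,c\,\theta_{\xi,\beta}/M)$ to the registers $(c,\beta)$.
3. Repeat step 1.

By Eq. (2), the flag ends in $|0\rangle$ and the register $\mu$ ends in

$$M^{-1/2}\sum_{\mu}e^{2\pi i\mu y_{v,\beta}/M}|\mu\rangle .$$

An inverse Fourier transform turns this state exactly into $|y_{v,\beta}\rangle$.

Place $c$ next to $\beta$. Step 2 has depth $O(2^s/m)$ by F1. Step 1 depends on only $3r$ bits, so it is a product of at most $2^{3r}$ multi-controlled NOT gates. By F2 it costs $O(2^{3m/8}m^3)$, which is $O(2^s/m)$ because $s\ge m/2$. The Fourier transform is negligible, and multiplying by $2M^2$ gives the stated depth. ∎

Lemma 2 needs $w$ to start at zero, whereas in Theorem 1 it is part of the input. We handle one value of $w$ at a time and cancel the action on all the others. This is a variant of the technique of conditionally clean ancillas [19].

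*Proof of Theorem 1.* Fix a value $w_0$ of $w$. Let $y_{v,\beta}$ be the word whose $j$-th bit is $f(v,\beta,j,w_0)$, and let $Q$ be its circuit from Lemma 2. Let $\Lambda$ project on the basis states in which the bit of $\mu$ selected by $j$ equals 1. Put $\Lambda'=Q^\dagger\Lambda Q$, and let $P_0$ project on $w=0$. Lemma 2 gives

$$\Lambda'\,|v,\beta,j\rangle|0,0\rangle=f(v,\beta,j,w_0)\,|v,\beta,j\rangle|0,0\rangle. \tag{3}$$

The Hermitian operator $\Lambda'$ therefore preserves the range of $P_0$, and so it commutes with $P_0$. Define

$$V=Q^\dagger e^{-i\gamma\Lambda\otimes Y/4}\,Q=e^{-i\gamma\Lambda'\otimes Y/4},\qquad X_0=P_0\otimes X+(1-P_0)\otimes 1,$$

where $X$ and $Y$ act on the target qubit. Both operators commute with $P_0$.

Consider the product $VX_0V^\dagger X_0$. On the kernel of $P_0$ it equals $VV^\dagger=1$. On the range of $P_0$ it equals $V^2$, because $XYX=-Y$. By Eq. (3), $V^2$ there rotates the target by $R_y(\gamma f(v,\beta,j,w_0))$.

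Conjugate this product by the NOT gates that send $w_0$ to zero. The result acts as $C_f(\gamma)$ when $w=w_0$, and as the identity otherwise. The product of these blocks over all $2^{r+1}$ values of $w_0$ is $C_f(\gamma)$.

Each block uses $Q$ or $Q^\dagger$ four times. Its other gates number $O(m^4)$ by F2, since $e^{-i\gamma\Lambda\otimes Y/4}$ is a product of $r$ multi-controlled rotations. The total depth is

$$2^{r+1}\cdot O\!\left(\frac{2^{2r+s}}{m}\right)=O\!\left(\frac{2^m}{r\,m}\right)=O\!\left(\frac{2^m}{m^2}\right).$$

The size bound follows from the depth. A change of basis on the target gives the case of $R_z$. ∎

### 3.2 Grayscale images

**Theorem 2.** *Let $0<\varepsilon\le1/2$ and $b=\lceil\log(1/\varepsilon)\rceil$. Every $n$-qubit state can be prepared within trace distance $\varepsilon$ by a line circuit without ancillas, with*

$$\text{size }\ O\!\left(\frac{N\min(b,n)}{n}\right),\qquad\text{depth }\ O\!\left(\frac{N\min(b,n)}{n^2}\right).$$

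*Proof.* The rotations in F3 are diagonal up to a change of basis on the target. By F1 they give an exact circuit of depth $O(N/n)$, which covers $b\ge n$.

For $b<n$, consider a rotation in F3 with $k=n-i$ controls, where $1\le i\le n$. Write its angles in $[0,4\pi)$, and truncate $\alpha_u/4\pi$ to $d_i=b+i+4$ binary digits:

$$\tilde\alpha_u=\sum_{h=1}^{d_i}4\pi\,2^{-h}f_h(u),\qquad f_h(u)\in\{0,1\}.$$

The truncated rotation is the product of the $d_i$ gates $C_{f_h}(4\pi2^{-h})$, or of their $R_z$ versions. It differs from the original by at most $2\pi2^{-d_i}$ in operator norm. The total error in the state vector, and hence in trace distance, is at most

$$2\sum_{i\ge1}2\pi\,2^{-b-i-4}=\frac{\pi}{4}\,2^{-b}<\varepsilon .$$

Theorem 1 and the inequality $i(n-i+1)\ge n$ bound the depth by a constant times

$$\sum_{i=1}^n\frac{(b+i+4)\,2^{n-i}}{(n-i+1)^2}\le\frac{N}{n^2}\sum_{i\ge1}(b+i+4)\,i^2\,2^{-i}=O\!\left(\frac{Nb}{n^2}\right).$$

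The size is at most $n$ times the depth. ∎

Every step is explicit. The angles come from the formulas in F3, the sums in Lemma 1 and the synthesis in F1, in time polynomial in $N$ and $b$. No loss function is minimized.

### 3.3 High-energy physics use case

In a muon spectrometer image most pixels are empty, so the cost should depend on the number $K$ of hits. We follow the permutation strategy of [10] and earlier work cited there: prepare the $K$ amplitudes on a few qubits, then move them to their pixels. This requires functions that are prescribed on only $K$ inputs. We treat them by multilevel linear hashing, which was used for $T$ counts in [20], here in a form that needs no work qubits.

Call a unitary a *signed flip by $F$* if it maps each basis state $|u,z\rangle$ to $\pm|u,z\oplus F(u)\rangle$. The gate $C_F(\pi)$ is an example.

**Lemma 3.** *Let $\mathcal S\subseteq\{0,1\}^m$ have at most $K$ elements, with $K\ge2$, and let $f:\mathcal S\to\{0,1\}$. For some extension $F$ of $f$, a signed flip by $F$ has a line circuit on $m+1$ qubits of size $O(K/\log K+m^4)$.*

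*Proof.* Put $\mathcal S_0=\mathcal S$. Given a nonempty $\mathcal S_i$ of size $k_i$, set $a_i=\min(m,\lceil\log 2k_i\rceil)$. We choose a surjective linear map $h_i:\{0,1\}^m\to\{0,1\}^{a_i}$. Then $\mathcal S_{i+1}$ is the set of elements of $\mathcal S_i$ that share their image with another element of $\mathcal S_i$.

If $a_i=m$, take the identity, so that $\mathcal S_{i+1}$ is empty. Otherwise, a uniformly random surjective map sends two distinct strings to the same image with probability at most $2^{-a_i}\le1/(2k_i)$. The expected size of $\mathcal S_{i+1}$ is then less than $k_i/2$, and we fix a map with $k_{i+1}\le k_i/2$. The process stops after at most $m+1$ rounds, and the $a_i$ strictly decrease.

We take $F(u)=\bigoplus_i g_i(h_i(u))$ and fill the tables $g_i$ from the last round to the first. For $u\in\mathcal S_i\setminus\mathcal S_{i+1}$ set

$$g_i(h_i(u))=f(u)\oplus\bigoplus_{i'>i}g_{i'}(h_{i'}(u)),$$

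and set all other entries of $g_i$ to zero. These assignments do not conflict, since such a $u$ shares its image with no other element of $\mathcal S_i$. In every earlier round $u$ did share its image, so the earlier tables contribute zero at $u$. Hence $F=f$ on $\mathcal S$.

To implement round $i$, complete $h_i$ to an invertible linear map that places $h_i(u)$ next to the target. Apply this map, then $C_{g_i}(\pi)$, then the inverse map. By F2 and Theorem 1 this costs $O(m^3+2^{a_i}/a_i)$. The $a_i$ are distinct and at most $\log 4K$, so the total is $O(m^4+K/\log K)$. ∎

**Theorem 3.** *Let $2\le K\le N$. Every $n$-qubit state with at most $K$ nonzero amplitudes can be prepared exactly, without ancillas, by a line circuit of size $O(nK/\log K+n^5)$. With unrestricted connectivity, size $O(nK/\log(nK)+n)$ suffices.*

*Proof.* Choose $K$ strings supported on the first $\lceil\log K\rceil$ qubits, and a permutation that sends them onto a set containing all the hit positions. Factor the permutation by F4, and follow the $K$ strings through the $2n-1$ factors.

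Each factor needs to be correct only on the $K$ strings that reach it. Move its target to the end of the line with $O(n)$ SWAP gates, apply the signed flip of Lemma 3, and move the target back. The resulting circuit has size $O(nK/\log K+n^5)$. It sends each initial string to the correct position with a known sign.

It remains to prepare the amplitudes, multiplied by these signs, on the first $\lceil\log K\rceil$ qubits. By F1 and F3 this takes $O(K)$ gates, and $K\le nK/\log K$. This proves the first claim.

For $K\ge n^5$ the bound just obtained is $O(nK/\log(nK))$. For $K<n^5$ we have $\log(nK)=O(\log n)$, and the second claim follows from the ancilla-free bound $O(nK/\log n+n)$ of [10, Theorem 1]. ∎

Li and Luo proved that $\Omega(nK/\log(nK)+n)$ gates are needed for exact preparation with any number of ancillas. Theorem 3 attains this bound with none, so ancillas do not change the order of the worst-case size for any $K$.

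For $K=N^{\delta}$ with fixed $\delta>0$, the cost is a constant number of gates per hit, where the previous ancilla-free cost was of order $n/\log n$ per hit. The conditional lower bound $\Omega(nK/\log n)$ in [10] allows $O(K)$ free angles and takes $\delta$ sufficiently small for the implied constant. It does not apply to our circuit, which uses order $K/\delta$ angles.

## 4 Execution on quantum hardware

### 4.1 Adaptation to quantum hardware

The circuits of Theorem 2 fit a single layout that does not depend on the image. Split each layer into an operation on the pairs $(1,2),(3,4),\dots$ and an operation on the pairs $(2,3),(4,5),\dots$. Every two-qubit gate, including the identity, can be written with three C-NOT gates in fixed positions and suitable one-qubit gates [21].

The result is a periodic parametrized circuit in which one-qubit rotations alternate with fixed C-NOT gates between neighbours. Its depth is larger only by a constant factor. Like the hardware circuit of [5], it needs no ancillas and only linear connectivity, and only its angles change between events. At fixed accuracy it has $O(N/n)$ parameters, asymptotically fewer than the number of pixels.

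To describe noise, let $G$ count the locations at which a fault can occur in the encoding stage, the encoder and the readout. Each location implements a channel within distance $p$ of the ideal one, measured as half the diamond norm. A rotation angle that is wrong by $\varphi$ contributes at most $|\varphi|/2$ to this distance, so imperfect angles are included in the model.

### 4.2 Results

We first bound the loss of discriminating power.

**Theorem 4.** *Encode the images by Theorem 2, or by Theorem 3 with $\varepsilon=0$. For any encoder $U$, estimate the loss from $S$ independent shots. For $\eta>0$ put*

$$\Delta=\varepsilon+pG+\eta,\qquad\kappa=2e^{-2S\eta^2}.$$

*For every image, the estimate is within $\Delta$ of $\mathcal L_U(x)$ with probability at least $1-\kappa$. For any distributions of normal images $x$ and anomalous images $x'$, drawn independently,*

$$|\mathrm{AUC}_{\rm measured}-\mathrm{AUC}_{\rm ideal}|\le\Pr\big[\,|\mathcal L_U(x)-\mathcal L_U(x')|\le2\Delta\,\big]+2\kappa .$$

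*Proof.* The encoding changes the loss by at most $\varepsilon$, by Eq. (1). Replacing the faulty locations by ideal ones, one at a time, changes it by at most $pG$. Hoeffding's inequality bounds the sampling error by $\eta$, except with probability $\kappa$.

The AUC is the probability that a normal and an anomalous event are ranked in the prescribed order, with ties counted as one half. If both estimates are accurate and the ideal losses differ by more than $2\Delta$, their order is unchanged. ∎

The same argument applies along the ROC curve. The measured true and false positive rates at threshold $\tau$ lie, up to $\kappa$, between the ideal rates at thresholds $\tau-\Delta$ and $\tau+\Delta$.

Suppose that the encoder has polynomial size in $n$ and that $b\le n$. Theorem 2 then gives $G=O(Nb/n)$, including idle steps. An error rate of order $\varepsilon n/(Nb)$ therefore suffices for $\Delta=O(\varepsilon)$, with $\eta=\varepsilon$. The same estimate for exact encoding requires order $\varepsilon/N$.

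We now show that no other encoding circuit can be substantially smaller. The proof is a standard covering argument [8, 10, 22], adapted to non-negative images and to the loss.

**Theorem 5.** *Let $\varepsilon\le1/50$ and $b=\lceil\log(1/\varepsilon)\rceil$. Allow arbitrary two-qubit gates, any connectivity and any number of discarded ancillas, and let the whole circuit depend on the image.*

*(a) Some image needs $\Omega(N\min(b,n)/n)$ gates for an $\varepsilon$-faithful encoding.*

*(b) For fixed $\delta>0$, large $n$ and $2\le K\le N^{1-\delta}$, some image with $K$ hits needs $\Omega(\delta nK/\log(nK))$ gates.*

*Proof.* Suppose $G$ gates suffice for every image in a family $\mathcal F$ whose pairwise trace distances exceed $6\varepsilon$. Each circuit involves at most $n+2G$ qubits. The two-qubit unitaries lie in the unit ball of a real normed space of dimension 32. They therefore have an $(\varepsilon/G)$-net, in operator norm, with at most $(3G/\varepsilon)^{32}$ elements.

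Rounding all gates to this net changes the output by at most $\varepsilon$. By Eq. (1), the rounded circuit prepares its image within trace distance $3\varepsilon$. Different images thus have different rounded circuits, and

$$\log|\mathcal F|\le G\,\big[\,2\log(n+2G)+32\log(3G/\varepsilon)\,\big]. \tag{4}$$

(a) Put $d=N/2$. For $z\in[0,1]^d$, give the $i$-th pair of pixels the intensities $d^{-1/2}\big(\cos\frac{\pi z_i}{2},\sin\frac{\pi z_i}{2}\big)$. For $|\varphi|\le\pi/2$ we have $1-\cos\varphi\ge4\varphi^2/\pi^2$. The overlap of two such images therefore lies between $0$ and $1-\|z-z'\|^2/d$, and their trace distance is at least $\|z-z'\|/\sqrt d$.

Take a maximal set of points with mutual distances greater than $6\varepsilon\sqrt d$. The balls of that radius around them cover the unit cube. Each has volume at most $(6\varepsilon\sqrt{2\pi e})^d\le(25\varepsilon)^d$. Hence

$$\log|\mathcal F|\ge\frac N2\log\frac1{25\varepsilon}=\Omega(Nb).$$

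If $G>N$ there is nothing to prove. Otherwise the bracket in Eq. (4) is $O(n+b)$, and $G=\Omega(Nb/(n+b))$, which is the claim.

(b) It suffices to take $\varepsilon=1/50$. Form $K$ disjoint groups of $q=\lfloor N/K\rfloor$ pixels, and consider the $q^K$ images with one hit of equal intensity in each group. At most $2^Kq^{K/2}$ of them share more than half of their hits with a given one. Greedy selection yields at least $(\sqrt q/2)^K$ images with pairwise overlap at most $1/2$, and so with trace distance at least $\sqrt3/2$.

Thus $\log|\mathcal F|=\Omega(\delta nK)$. Either $G>nK$, or the bracket in Eq. (4) is $O(\log(nK))$. The claim follows in both cases. ∎

Part (a) shows that the size in Theorem 2 is optimal. Its depth is optimal among circuits without ancillas, since a layer holds at most $n$ gates. Part (b) shows that for $n^5\le K\le N^{1-\delta}$ the exact line circuit of Theorem 3 has optimal order, even against approximate circuits with ancillas and full connectivity.

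## 5 Conclusions

We have determined, up to constant factors, the cost of the encoding stage of a quantum autoencoder anomaly detector. It is $\Theta(N\min(\log(1/\varepsilon),n)/n)$ gates for general images, and $\Theta(nK/\log K)$ gates for images with $n^5\le K\le N^{1-\delta}$ hits. Both bounds are reached on a line of $n$ qubits, the architecture used in [5]. The per-event training and the event selection of that work are replaced by an explicit construction with a guarantee for every image.

Three limitations remain. First, the constants are large. With our choice of registers a word holds a single bit until $m=16$, so the construction brings no saving for the 6-qubit and 11-qubit images of [5]. Second, it relies on native continuous rotations, and the saving is not preserved by compilation to a finite gate set. Third, a classical computer must still process each image to find the angles, so the results give no speed-up over classical anomaly detection.

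A natural next step is to optimize the recovery code and the register sizes, and to find the image size at which the method first improves on exact encoding. The lower bounds show that any further asymptotic gain must use structure in the events beyond their sparsity, or a specific encoder, or data that are already quantum.

## References

1. J. Romero, J. P. Olson, A. Aspuru-Guzik, Quantum Sci. Technol. 2, 045001 (2017).
2. V. S. Ngairangbam, M. Spannowsky, M. Takeuchi, Phys. Rev. D 105, 095004 (2022).
3. I. Ge, S. Addepalli, A. Dave, J. Gonski, *Classical hardware acceleration of quantum autoencoders for real-time anomaly detection in collider experiments*, arXiv:2607.20302.
4. S. Zhang, J.-C. Yang, *Quantum autoencoder on real hardware for new physics searches at muon colliders*, arXiv:2611.26364.
5. S. Bordoni, D. Stanev, T. Santantonio, S. Giagu, *Long-lived particles anomaly detection with parametrized quantum circuits*, arXiv:2312.04238.
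6. X.-M. Zhang et al., *From bits to qubits: the theory and practice of quantum data encoding*, arXiv:2609.08058.
7. P. Yuan, J. Allcock, S. Zhang, *Does qubit connectivity impact quantum circuit complexity?*, arXiv:2211.05413.
8. G. Rosenthal, *Efficient quantum state synthesis with one query*, arXiv:2306.01723.
9. M. A. Nielsen, I. L. Chuang, *Quantum Computation and Quantum Information*, Cambridge University Press (2000).
10. L. Li, J. Luo, *Nearly optimal circuit size for sparse quantum state preparation*, arXiv:2406.16142.
11. C. Xu, X. Chen, Z. Liu, Z. Li, *Asymptotically optimal circuit depth for diagonal unitary synthesis and compilation on two-dimensional grids*, arXiv:2606.17589.
12. A. Barenco et al., Phys. Rev. A 52, 3457 (1995).
13. M. Möttönen, J. J. Vartiainen, V. Bergholm, M. M. Salomaa, Quantum Inf. Comput. 5, 467 (2005).
14. A. De Vos, Y. Van Rentergem, *Young subgroups for reversible computers*, Adv. Math. Commun. 2, 183 (2008). The statement is the rearrangeability of the Beneš network.
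15. S. Basu, L. Parida, *Quantum analog of Shannon's lower bound theorem*, arXiv:2308.13091.
16. J. Nie, W. Zi, *Nearly optimal quantum circuits for Boolean oracles*, arXiv:2607.28402.
17. R. Cleve, A. Ekert, C. Macchiavello, M. Mosca, Proc. R. Soc. A 454, 339 (1998).
18. A. Fazeli, A. Vardy, E. Yaakobi, *Codes for distributed PIR with low storage overhead*, Proc. IEEE ISIT (2015).
19. J. Nie, W. Zi, X. Sun, arXiv:2402.05053; T. Khattar, C. Gidney, arXiv:2407.17966.
20. T. Li, F. Ou, X. Wang, P. Yao, P. Yuan, S. Zhang, *Optimal T counts under sparsity: from QROM to state preparation and block encoding*, arXiv:2607.28260.
21. G. Vidal, C. M. Dawson, Phys. Rev. A 69, 010301 (2004).
22. E. Knill, *Approximation by quantum circuits*, arXiv:quant-ph/9508006.

## Abbreviations

| Abbreviation | Meaning |
|---|---|
| AUC | Area under the ROC curve |
| C-NOT | Controlled NOT |
| ROC | Receiver operating characteristic |
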